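\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Finite groups of prime exponent with a large nilpotency class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a prime $p\geq 5$, let $c(m,p)$ be the largest nilpotency class of a finite $m$-generator group of exponent $p$. Razmyslov proved that $c(m,p)\geq 2m-1$. We show that $c(m,p)\geq\frac{1}{4}(p-1)(p-3)(m-2p^2)$, so that the rate at which the class grows with the number of generators is at least quadratic in $p$. We also show that $c(m,p)\geq(p-1)m-2$ for all $m\geq2$. For exponent $5$, where the known upper bound is $6m$, this raises the lower bound to $4m-2$. The groups are built from the fixed points, modulo norms, of an automorphism of order $p$ of a matrix ring.
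\end{abstract}

\section{Introduction}

\subsection{Background and the main results}

By Kostrikin's solution of the restricted Burnside problem for prime exponent \cite{Kos}, there is, for every prime $p$ and every $m$, a largest finite $m$-generator group $R(m,p)$ of exponent $p$. The quantitative side of the problem asks how large this group is; see \cite{VZ} for a survey. We study its nilpotency class.

\begin{definition}
We write $c(m,p)$ for the nilpotency class of $R(m,p)$, and we call
\[\rho(p):=\liminf_{m\to\infty}\frac{c(m,p)}{m}\in[0,\infty]\]
the \textbf{growth rate of the class} in exponent $p$.
\end{definition}

The class is bounded for $p=2,3$. Higman \cite{Hig} showed that $c(m,5)$ is at most linear in $m$, and Havas, Newman and Vaughan-Lee \cite{HNV} obtained $c(m,5)\leq 6m$. Vaughan-Lee \cite{Vau} proved a polynomial upper bound for $c(m,7)$. In the other direction, the class is unbounded for each $p\geq5$, because there are nonsolvable locally finite groups of exponent $p$. This is due to Bachmuth, Mochizuki and Walkup \cite{BMW} for $p=5$ and to Razmyslov \cite{Raz71} in general. Adian and Repin \cite{AR} showed that $c(2,p)$ grows at least exponentially with $p$. For fixed $p$ and large $m$, the best lower bound that we know of in the literature is Razmyslov's
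\[c(m,p)\geq 2m-1\qquad(p\geq5),\]
see \cite{Raz78,Raz94,VZ}. It gives $\rho(p)\geq2$, whatever the prime. For comparison, in exponent $q=4$ the class is exactly $(q-1)m-2$ for $m\geq3$ \cite{GN,Raz78}. One is led to ask:

\begin{question}\label{ques}
How does $\rho(p)$ depend on $p$? In particular, is there an upper bound of the form $c(m,p)\leq Cpm+f(p)$, with $C$ an absolute constant?
\end{question}

Our first main result answers the second part of this question in the negative.

\begin{theorem}\label{quadTheo}
For every prime $p\geq5$ and every $m\geq1$,
\[c(m,p)\geq\frac{(p-1)(p-3)}{4}\,(m-2p^2).\]
\end{theorem}

The second gives a bound of the same shape as the formula for exponent $4$. It is stronger than Theorem \ref{quadTheo} for $p=5$ and $p=7$.

\begin{theorem}\label{linTheo}
For every prime $p\geq5$ and every $m\geq2$, we have $c(m,p)\geq(p-1)m-2$.
\end{theorem}

Together with the upper bound from \cite{HNV}, the two theorems yield:

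\begin{corollary}
For every prime $p\geq5$, we have $\rho(p)\geq\max\{p-1,\frac14(p-1)(p-3)\}$. Moreover, $4m-2\leq c(m,5)\leq6m$ for all $m\geq2$.
\end{corollary}

The associated Lie ring of a group of exponent $p$ satisfies the $(p-1)$-Engel identity (see \cite{Kos}). Hence both lower bounds also hold for the class of the free $m$-generator $(p-1)$-Engel Lie algebra over $\F$. We prove no new upper bounds, so the first part of Question \ref{ques} is answered only from below: we do not determine $\rho(p)$ for any $p\geq5$.

\subsection{Outline of the paper}

Section \ref{secTools} contains the tools, Section \ref{secProofs} the proofs of the two theorems, and Section \ref{secConcl} some remarks and questions. The main steps are as follows.

\begin{enumerate}
\item We let an automorphism $\sigma$ of order $p$ act on a ring of $(n\times n)$-matrices and factor the ring of fixed points by the ideal of norms $b+\sigma(b)+\cdots+\sigma^{p-1}(b)$. The Cayley--Hamilton theorem then produces groups of exponent $p$ (Power Lemma \ref{powerLem}). These quotient rings are a concrete form of Razmyslov's algebras defined by trace identities; see Subsection \ref{subsecRemark}. Our contribution is to exhibit very long commutators in few generators which survive in them.

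\item An element is not a norm if some $\sigma$-invariant linear form is nonzero on it. For $n=\frac{p-1}{2}$, we find such a form for the discriminant of a generic matrix, a polynomial of degree $\frac14(p-1)(p-3)$ (Discriminant Lemma \ref{discLem}).

\item We construct a Lie polynomial which is alternating in $n^2-1$ variables and is detected by an invariant form as well (Alternation Lemma \ref{altLem}). By the Razmyslov--Zubrilin trick \cite{Raz94,Zub}, its product with any number of discriminants is again a Lie polynomial. Each discriminant costs only one generator, and Theorem \ref{quadTheo} follows.

\item For Theorem \ref{linTheo}, we take $n=2$ and extend the group by automorphisms coming from translations of one anticommuting variable. The extension still has exponent $p$ (Extension Lemma \ref{extLem}), and it lets a generator occur $p-1$ times in our commutator rather than $p-3$ times.
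\end{enumerate}

\subsection{Notation}

Throughout, $p\geq5$ is a prime. Vector spaces and tensor products are over $\F$ unless stated otherwise, and $S^j$ denotes the $j$-th symmetric power. Commutators are left-normed, and inside a commutator, $x^{(j)}$ stands for $j$ consecutive entries $x$.

We fix a cyclic group $\langle\sigma\rangle$ of order $p$. A \emph{module} is a finite-dimensional $\F\langle\sigma\rangle$-module, $W^\sigma$ is the space of fixed points of a module $W$, and $\nu:=1+\sigma+\cdots+\sigma^{p-1}$. For $1\leq n\leq p$, we write $J_n$ for the $n$-dimensional module on which $\sigma$ acts as a single Jordan block. We use the following standard facts freely. Every module is a direct sum of modules $J_n$. If $W$ is free, then $W^\sigma=\nu W$, and $W\otimes W'$ is free for every module $W'$. The quotient of a free module by a free submodule is free.

Given $n$ with $2\leq n\leq\frac{p-1}{2}$, we let $M:=\End(J_n)$ be the algebra of $(n\times n)$-matrices, on which $\sigma$ acts by conjugation, and $\g\subseteq M$ the Lie algebra of matrices of trace $0$. We set $N:=\dim\g=n^2-1$. The form $K(a,b):=\tr(ab)$ is nondegenerate on $\g$. For dual bases $(e_a)$ and $(e^a)$ of $\g$, the tensor $\Omega:=\sum_a e_a\otimes e^a$ is $\sigma$-invariant. Note that $p$ divides neither $n$ nor $N$.

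\section{The tools}\label{secTools}

\subsection{Fixed points modulo norms}

\begin{definition}
A \textbf{coefficient ring} is a finite-dimensional commutative graded $\F$-algebra $R=\bigoplus_{j\geq0}R_j$, with an action of $\langle\sigma\rangle$ by graded algebra automorphisms, such that $r^p=0$ for all $r\in\bigoplus_{j>0}R_j$. For such a ring, we let $\sigma$ act diagonally on the matrix ring $M\otimes R$ and set
\[\A:=(M\otimes R)^\sigma,\qquad\N:=\nu(M\otimes R),\qquad B(R):=\A/\N.\]
\end{definition}

Since $a\,\nu(b)\,a'=\nu(aba')$ for $a,a'\in\A$, the space $\N$ is a homogeneous ideal of $\A$. Thus $B=B(R)$ is a finite graded algebra. Writing $B_+$ for its part of positive degree, we obtain a finite $p$-group $1+B_+$.

The next lemma goes back to Almkvist and Fossum \cite{AF}. We include the short proof.

\begin{lemma}\label{freeLem}
Let $1\leq n\leq p$. The module $S^j(J_n)$ is free whenever $p-n<j<p$.
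\end{lemma}

\begin{proof}
We use downward induction on $n$. The module $J_p$ has a basis permuted cyclically by $\sigma$, and no monomial of degree $j$ in this basis is fixed if $0<j<p$. This settles the case $n=p$. For $n<p$, the module $J_n$ is the quotient of $J_{n+1}$ by the span of a fixed vector. Multiplication by this vector gives an exact sequence
\[0\to S^{j-1}(J_{n+1})\to S^j(J_{n+1})\to S^j(J_n)\to0,\]
whose first two terms are free by the induction hypothesis.
\end{proof}

\begin{lemma}[``Power Lemma'']\label{powerLem}
Let $R$ be a coefficient ring and $B=B(R)$.

(1) Every $b\in1+B_+$ satisfies $b^p=1$.

(2) If $n=2$, then $(\ad b)^{p-2}(b')=0$ for all $b,b'\in B$.
\end{lemma}

\begin{proof}
For (1): Let $b\in\A$ have degree zero component $1$. Write $\det(t-b)=\sum_i(-1)^i\chi_it^{n-i}$, with $\chi_i=0$ for $i>n$, and let $h_j\in R^\sigma$ be the trace of the $j$-th symmetric power of the matrix $b$. That symmetric power is a fixed point of the module $\End(S^j(J_n))\otimes R$, which is free for $p-n<j<p$ by Lemma \ref{freeLem}. It is therefore a norm, and so is its trace:
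\begin{equation}\label{eqH}
h_j\in\nu R\qquad(p-n<j<p).
\end{equation}
The $\chi_i$ and $h_j$ are the elementary and the complete symmetric functions of the eigenvalues, so $\sum_{j=0}^l(-1)^{l-j}\chi_{l-j}h_j=0$ for $l\geq1$. Hence for $1\leq l\leq p$, the coefficient of $t^{p-l}$ in the monic polynomial
\[\det(t-b)\cdot\sum_{j=0}^{p-n}h_jt^{p-n-j}\]
equals $-\sum_{p-n<j\leq l}(-1)^{l-j}\chi_{l-j}h_j$. By (\ref{eqH}), this polynomial is congruent to $t^p-h_p$ modulo the ideal $\nu R$ of $R^\sigma$. As $(\nu R)\A\subseteq\N$, the Cayley--Hamilton theorem gives $b^p\equiv h_p\cdot1\pmod\N$. Taking traces, we find that modulo $\nu R$,
\[nh_p\equiv\tr(b^p)=(\tr b)^p=n^p=n,\]
where we used that $\tr b-n$ has no component of degree zero. Thus $b^p\equiv1\pmod\N$.

For (2): We may assume that $b\in(\g\otimes R)^\sigma$, since subtracting the scalar $\frac12\tr b$ does not change $\ad b$. Here $\g\cong J_3$. As $p-2<p$, the module $W$ of symmetric tensors in $\g^{\otimes(p-2)}$ is isomorphic to $S^{p-2}(J_3)$, which is free. So the tensor power $b^{\otimes(p-2)}\in(W\otimes R)^\sigma$, formed over $R$, is a norm, and multiplying out its factors shows that $b^{p-2}\in\N$. Now $q:=b^2$ is a scalar and $(\ad b)^3=4q\ad b$. It follows that $(\ad b)^{p-2}=2^{p-3}\ad(b^{p-2})$, which maps $\A$ into $\N$.
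\end{proof}

\subsection{Detecting long commutators}\label{subsecDetect}

\begin{lemma}\label{detectLem}
(1) Let $R$ be a coefficient ring and $b\in\A$. If some $\sigma$-invariant linear form $M\otimes R\to\F$ is nonzero on $b$, then $b$ is nonzero in $B(R)$.

(2) Let $E=\bigoplus_{j\geq0}E_j$ be a finite graded associative $\F$-algebra, and let $g_i\in1+Z_i+\bigoplus_{j\geq2}E_j$ with $Z_i\in E_1$, for $i=1,\ldots,m$. If some homogeneous Lie polynomial of degree $d$ is nonzero at $(Z_1,\ldots,Z_m)$, then the group $\langle g_1,\ldots,g_m\rangle$ has class at least $d$.
\end{lemma}

\begin{proof}
For (1): An invariant form $\lambda$ satisfies $\lambda\circ\nu=p\lambda=0$.

For (2): Some left-normed Lie commutator $[Z_{i_1},\ldots,Z_{i_d}]$ is nonzero. By induction on $d$, the group commutator $[g_{i_1},\ldots,g_{i_d}]$ equals $1+[Z_{i_1},\ldots,Z_{i_d}]$ up to terms of degree greater than $d$.
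\end{proof}

Our coefficient rings will come from generic matrices. Let each of $U_1,\ldots,U_k$ be one of the modules $M$ and $\g$. Let $R$ be the symmetric algebra of $U_1^*\oplus\cdots\oplus U_k^*$ modulo the ideal generated by the $p$-th powers of the linear forms. This is a coefficient ring, and it is graded by the degree in each $U_i^*$ separately. The canonical element of $U_i\otimes U_i^*\subseteq M\otimes R$ is $\sigma$-invariant and has degree $1$. We call it the \emph{generic element of $U_i$}, and we call $R$ the \emph{coordinate ring} of these $k$ generic elements.

\begin{definition}
A multilinear Lie polynomial $w$ in $k$ variables is \textbf{visible} if the linear form
\[\g^{\otimes(k+1)}\to\F,\qquad a_0\otimes a_1\otimes\cdots\otimes a_k\mapsto K(a_0,w(a_1,\ldots,a_k))\]
is nonzero on some $\sigma$-invariant tensor $\tau$.
\end{definition}

The value of $w$ at $k$ generic elements of $\g$ lies in $M\otimes(\g^*)^{\otimes k}$. Contraction with $\tau$, using $K$ on the factor $M$, is a $\sigma$-invariant linear form on this space. We denote it by $\lambda_\tau$. Visibility says that $\lambda_\tau(w)\neq0$ for a suitable $\tau$.

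\begin{lemma}\label{volumeLem}
There is a $\sigma$-invariant tensor $\omega\in\g^{\otimes N}$ whose image in $\bigwedge^N\g$ is nonzero.
\end{lemma}

\begin{proof}
We have $(\sigma-1)^{2n-1}=0$ on $M\cong J_n\otimes J_n^*$, so $\g$ is a direct sum of submodules of dimensions $d_i\leq2n-1<p$. For each summand, take the alternating sum of all tensor products of its $d_i$ basis vectors. This tensor is invariant, since $\sigma$ has determinant $1$ on the summand. Let $\omega$ be the tensor product of these tensors. Its image in $\bigwedge^N\g$ is $\prod_id_i!$ times a basis vector.
\end{proof}

\begin{example}\label{visibleEx}
Let $n=2$. Then $[y_1,\ldots,y_r]$ is visible for every $r\geq1$. Indeed, $\sum_a[v,e_a,e^a]=4v$ for $v\in\g$, so inserting $\Omega$ in the last two variables reduces the claim to the cases $r=1$ and $r=2$. For $r=1$, the form $K(a_0,a_1)$ has value $3$ on $\Omega$. For $r=2$, the form $K(a_0,[a_1,a_2])$ is a nonzero alternating trilinear form on the $3$-dimensional space $\g$, and so it is nonzero on $\omega$.
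\end{example}

\subsection{The discriminant}

For an $(n\times n)$-matrix $x=(x_{ij})$ with eigenvalues $t_1,\ldots,t_n$, set
\[\Delta(x):=\prod_{i\neq j}(t_i-t_j).\]
This is a homogeneous polynomial of degree $D:=n(n-1)$ in the $x_{ij}$, with integer coefficients. The eigenvalues of $\ad x$ on $\g$ are the $t_i-t_j$ with $i\neq j$, together with $n-1$ zeros. Therefore
\begin{equation}\label{eqDisc}
\Delta(x)\text{ is the coefficient of }s^D\text{ in }\det\nolimits_\g(1+s\ad x).
\end{equation}

We will use the operator $\det(\partial):=\det(\partial/\partial x_{ij})$ and Cayley's identity (see \cite{CSS}),
\begin{equation}\label{eqCayley}
\det(\partial)\,\det(x)^j=j(j+1)\cdots(j+n-1)\,\det(x)^{j-1}.
\end{equation}
The last step of the following proof adapts the argument of Karasev and Petrov \cite{KP} for Dyson's constant term identity.

\begin{lemma}[``Discriminant Lemma'']\label{discLem}
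Let $n=\frac{p-1}{2}$, and let $R$ be the coordinate ring of one generic element $x$ of $M$. There is a $\sigma$-invariant linear form $\ell:R_D\to\F$ with $\ell(\Delta(x))\neq0$.
\end{lemma}

\begin{proof}
Set $s:=p-n=n+1$, so that $D+p-1=ns$. For a homogeneous polynomial $\varphi$ of degree $D$, define
\[\ell(\varphi):=\det(\partial)^s\bigl(\varphi\cdot(\tr x)^{p-1}\bigr).\]
This is a constant, and $\ell$ is invariant under conjugation of $x$. For monomials of equal degree, $\partial^\alpha x^\beta$ is $\beta!$ if $\alpha=\beta$ and $0$ otherwise. Hence modulo $p$, the form $\ell$ vanishes on multiples of the $x_{ij}^p$, and so it is defined on $R_D$.

We compute $\ell(\Delta)$ in characteristic $0$ first. Expand
\[\Phi:=\Delta(x)(\tr x)^{p-1}=\sum_\mu c_\mu\tr S_\mu(x)\]
in Schur polynomials of the eigenvalues. Here $c_\mu\in\mathbb{Z}$, the index $\mu$ runs over the partitions of $ns$ with at most $n$ parts, and $S_\mu$ is the corresponding irreducible polynomial representation of $\mathrm{GL}_n$. Let $T_\mu$ be the constant matrix obtained by applying $\det(\partial)^s$ to the entries of $S_\mu(x)$. Substituting $gx$ for $x$ shows that $S_\mu(g)T_\mu=\det(g)^sT_\mu$ for all $g\in\mathrm{GL}_n$. So $T_\mu=0$ unless $\mu=(s^n)$, in which case $S_\mu=\det^s$. By (\ref{eqCayley}),
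\[\ell(\Delta)=c_{(s^n)}\prod_{j=1}^sj(j+1)\cdots(j+n-1).\]
All factors of the product lie between $1$ and $p-1$. It remains to show that $p\nmid c_{(s^n)}$.

Let $\delta:=\prod_{i<j}(t_i-t_j)$. By the bialternant formula, $\Phi\delta=\sum_\mu c_\mu\det(t_i^{\mu_j+n-j})$. After a second multiplication by $\delta$, only the summand with $\mu=(s^n)$ contains the monomial $(t_1\cdots t_n)^{s+n-1}=(t_1\cdots t_n)^{p-1}$. Thus the coefficient of this monomial in
\[\Phi\delta^2=\pm(t_1+\cdots+t_n)^{p-1}\prod_{i\neq j}(t_i-t_j)^2\]
is $\pm n!\,c_{(s^n)}$. Up to sign, $\Phi\delta^2$ is the component of highest degree of
\[P:=\bigl((t_1+\cdots+t_n)^{p-1}-1\bigr)\prod_{i\neq j}(t_i-t_j)(t_i-t_j-1),\]
which has degree $n(p-1)$. The sum over $\F^n$ of a monomial of degree at most $n(p-1)$ is zero, except for $(t_1\cdots t_n)^{p-1}$, whose sum is $(-1)^n$. Consequently,
\[n!\,c_{(s^n)}\equiv\pm\sum_{t\in\F^n}P(t)\pmod p.\]

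Now $P(t)\neq0$ if and only if the $t_i$ have sum $0$ and no two of them are equal or differ by $1$. In that case, the $n$ cyclic gaps between them are at least $2$ and add up to $p=2n+1$. So $\{t_1,\ldots,t_n\}$ is a translate of $\{0,2,\ldots,2n-2\}$. Exactly one such translate has sum $0$, because $p\nmid n$. As $P$ is symmetric, the sum consists of $n!$ equal nonzero terms, and it is nonzero.
\end{proof}

For $n=2$ and arbitrary $p$, we need a simpler fact of the same kind.

\begin{lemma}\label{laplaceLem}
Let $n=2$, and let $R$ be the coordinate ring of one generic element $x$ of $\g$. There is a $\sigma$-invariant linear form $\ell':R_{p-3}\to\F$ which, applied entrywise to $(\ad x)^{p-3}\in\End(\g)\otimes R$, gives $\kappa\cdot\mathrm{id}_\g$ with $\kappa\neq0$.
\end{lemma}

\begin{proof}
Write $x=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$, $q:=a^2+bc$ and $k:=\frac{p-3}{2}$. The operator $\Lambda:=\partial_a^2+4\partial_b\partial_c$ is invariant under conjugation, and $\Lambda q^j=2j(2j+1)q^{j-1}$. So $\ell':=\Lambda^k$ satisfies $\ell'(q^k)=(p-2)!$. The endomorphism $\ell'((\ad x)^{2k})$ commutes with the absolutely irreducible action of $\mathrm{GL}_2(\F)$ on $\g$, whence it is a scalar $\kappa$. Since $\tr((\ad x)^{2k})=2(4q)^k$, we get $3\kappa=2\cdot4^k(p-2)!\neq0$.
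\end{proof}

\subsection{A visible alternating Lie polynomial}

We first express multiplication by the scalar $K(z,y)$ through Lie brackets and the tensor $\Omega$. The method is the classical characteristic identity of the split Casimir operator, see for example \cite{Cvi}. For $j\geq0$ and a tuple of variables $\mathbf{u}=(u_1,u_1',\ldots,u_j,u_j')$, let $\Theta_j(z,y;\mathbf{u})$ be the operator
\[v\mapsto\bigl[\,[\ad u_j\cdots\ad u_1(z),\,v],\ \ad u_j'\cdots\ad u_1'(y)\bigr].\]
We write $\Theta_j(z,y;\Omega)$ for the result of inserting $\Omega$ in each of the pairs $(u_i,u_i')$.

\begin{lemma}\label{casimirLem}
Define $\gamma_0,\ldots,\gamma_3$ by $(X^2-4)(X+n)=\sum_j\gamma_jX^j$. Then for all $z,y,v\in\g$,
\[\sum_{j=0}^3\gamma_j\,\Theta_j(z,y;\Omega)(v)=8n^2K(z,y)\,v.\]
\end{lemma}

\begin{proof}
The identity has coefficients in $\mathbb{Z}[1/n]$, so it suffices to prove it for $\mathfrak{sl}_n(\mathbb{C})$. The Casimir operator $\sum_ae_ae^a$ acts on the irreducible representation of highest weight $(\mu_1,\ldots,\mu_n)$, where $\sum_i\mu_i=0$, as the scalar $C(\mu)=\sum_i\mu_i(\mu_i+n+1-2i)$. On $\g$, this scalar is $2n$. Hence $T:=\sum_a\ad e_a\otimes\ad e^a$ acts on a constituent of $\g\otimes\g$ of highest weight $\mu$ as $\frac12C(\mu)-2n$. The highest weights which can occur, and the resulting eigenvalues of $T$, are as follows.
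\[\begin{array}{l|c}
\text{highest weight}&\text{eigenvalue}\\\hline
(2,0,\ldots,0,-2)&2\\
(2,0,\ldots,0,-1,-1)\text{ and }(1,1,0,\ldots,0,-2)&0\\
(1,1,0,\ldots,0,-1,-1)&-2\\
(1,0,\ldots,0,-1)&-n\\
(0,\ldots,0)&-2n
\end{array}\]
So $T(T^2-4)(T+n)$ is $8n^2(n^2-1)$ times the projection onto the trivial constituent. That projection sends $z\otimes y$ to $K(z,y)\Omega/(n^2-1)$, and therefore
\begin{equation}\label{eqCas}
\sum_j\gamma_jT^{j+1}(z\otimes y)=8n^2K(z,y)\,\Omega.
\end{equation}
Apply the map $A\otimes A'\mapsto K(A,v)A'$ to both sides of (\ref{eqCas}). It sends $\Omega$ to $v$, and it sends $T(A\otimes A')$ to
\[\sum_aK([e_a,A],v)\,[e^a,A']=\sum_aK(e_a,[A,v])\,[e^a,A']=[[A,v],A'].\]
In particular, it sends $T^{j+1}(z\otimes y)$ to $\Theta_j(z,y;\Omega)(v)$.
\end{proof}

\begin{lemma}[``Alternation Lemma'']\label{altLem}
There is a visible multilinear Lie polynomial in at most $8N+1$ variables which is alternating in $N$ of them.
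\end{lemma}

\begin{proof}
For $\mathbf{j}=(j_1,\ldots,j_N)\in\{0,1,2,3\}^N$, take pairwise disjoint tuples of variables $\mathbf{u}_1,\ldots,\mathbf{u}_N$ of lengths $2j_1,\ldots,2j_N$, and set
\[w_{\mathbf{j}}:=\sum_{\pi}\sgn(\pi)\,\Theta_{j_1}(z_{\pi(1)},y_1;\mathbf{u}_1)\cdots\Theta_{j_N}(z_{\pi(N)},y_N;\mathbf{u}_N)(v),\]
where $\pi$ runs over the permutations of $\{1,\ldots,N\}$. This is a multilinear Lie polynomial in at most $8N+1$ variables, and it is alternating in $z_1,\ldots,z_N$. Insert $\Omega$ in all pairs of $u$-variables, multiply by $\gamma_{j_1}\cdots\gamma_{j_N}$ and sum over $\mathbf{j}$. By Lemma \ref{casimirLem}, the result is
\[(8n^2)^N\det\bigl(K(z_i,y_l)\bigr)_{i,l}\cdot v.\]
Now pair this with $a_0$ by means of $K$. Insert the tensor $\omega$ of Lemma \ref{volumeLem} in $(z_1,\ldots,z_N)$ and again in $(y_1,\ldots,y_N)$, and insert $\Omega$ in $(a_0,v)$. The determinant is the nondegenerate form induced by $K$ on $\bigwedge^N\g$, so it takes a nonzero value, and $K(a_0,v)$ takes the value $N\neq0$. Hence at least one $w_{\mathbf{j}}$ contributes a nonzero summand. All inserted tensors are $\sigma$-invariant, so this $w_{\mathbf{j}}$ is visible.
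\end{proof}

\subsection{An extension by automorphisms}\label{subsecExt}

In this subsection, $n=2$. Fix $r\geq1$, and let $C$ be the even part of the exterior algebra on generators $\xi,\alpha_0,\ldots,\alpha_{r-1},\varepsilon_1,\ldots,\varepsilon_r$. It is commutative. We grade it by giving the $\alpha_i$ degree $1$ and the other generators degree $0$, and we let $\sigma$ act trivially on it. If $R$ is a coefficient ring, then so is $R\otimes C$. Set $B:=B(R\otimes C)$.

For $\alpha$ in the span of the $\alpha_i$, the map $d=\alpha\,\partial/\partial\xi$ is a derivation of $C$ of degree $1$. It induces a derivation of $M\otimes R\otimes C$ commuting with $\sigma$, and thus one of $B$. Let $\mathcal{D}$ be the space of these derivations of $B$. Since $(\partial/\partial\xi)^2=0$ and $\alpha^2=0$, we have
\begin{equation}\label{eqDer}
dd'=0\quad\text{and}\quad d(b)\,b'\,d(b'')=0\qquad(d,d'\in\mathcal{D},\ b,b',b''\in B).
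\end{equation}
It follows that $1+d$ is an automorphism of $B$, and that $(1+d)(1+d')=1+d+d'$. We write $L_b$ for left multiplication by $b$ on $B$.

\begin{lemma}[``Extension Lemma'']\label{extLem}
The maps $L_b\circ(1+d)$, with $b\in1+B_+$ and $d\in\mathcal{D}$, form a finite group of exponent dividing $p$.
\end{lemma}

\begin{proof}
They form a group because $(1+d)\circ L_b=L_{b+d(b)}\circ(1+d)$. As $(1+d)^j=1+jd$, the $p$-th power of $L_b\circ(1+d)$ is left multiplication by
\[\prod_{j=0}^{p-1}\bigl(b+j\,d(b)\bigr)=b^p+\sum_{j=0}^{p-1}j\,b^j\,d(b)\,b^{p-1-j},\]
where the equality follows from (\ref{eqDer}). In $\F[X,Y]$, we have $\sum_{j=0}^{p-1}X^jY^{p-1-j}=(X-Y)^{p-1}$. Applying $X\,\partial/\partial X$ gives $\sum_jjX^jY^{p-1-j}=-X(X-Y)^{p-2}$. Substitute left and right multiplication by $b$ for $X$ and $Y$. The product above becomes $b^p-b\,(\ad b)^{p-2}(d(b))$, which equals $1$ by Power Lemma \ref{powerLem}.
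\end{proof}

\section{Proofs of the main results}\label{secProofs}

\subsection{Proof of Theorem \ref{quadTheo}}

Let $n:=\frac{p-1}{2}$, so that $D=n(n-1)=\frac14(p-1)(p-3)$. Let $w(z_1,\ldots,z_k)$ be a visible polynomial as in Alternation Lemma \ref{altLem}, alternating in $z_1,\ldots,z_N$. We have $k\leq8N+1=2(p-1)^2-7<2p^2$. The assertion is trivial for $m\leq2p^2$, so we may assume that $r:=m-k$ is positive.

Let $x_1,\ldots,x_r$ be generic elements of $M$, let $z_1,\ldots,z_k$ be generic elements of $\g$, and let $R$ be the coordinate ring of these $m$ elements. With commuting indeterminates $s_1,\ldots,s_r$, consider the endomorphism
\[Q:=(1+s_1\ad x_1)\cdots(1+s_r\ad x_r)\]
of $\g\otimes R[s_1,\ldots,s_r]$, a free $R[s_1,\ldots,s_r]$-module of rank $N$. Since $w$ is multilinear and alternating in its first $N$ variables,
\[w(Qz_1,\ldots,Qz_N,z_{N+1},\ldots,z_k)=\det(Q)\,w(z_1,\ldots,z_k).\]
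Compare the coefficients of $(s_1\cdots s_r)^D$. On the left, we get a homogeneous Lie polynomial of degree $Dr+k$ in the $x_i$ and $z_j$. On the right, by (\ref{eqDisc}), we get
\[b:=\Delta(x_1)\cdots\Delta(x_r)\,w(z_1,\ldots,z_k).\]

The component of $M\otimes R$ of degree $D$ in each $x_i$ and degree $1$ in each $z_j$ is the tensor product of $r$ copies of the domain of the form $\ell$ from Discriminant Lemma \ref{discLem} with $M\otimes(\g^*)^{\otimes k}$. Choose an invariant tensor $\tau$ with $\lambda_\tau(w)\neq0$. Then $\ell^{\otimes r}\otimes\lambda_\tau$, extended by zero to the other components, is a $\sigma$-invariant linear form on $M\otimes R$. Its value at $b$ is $\ell(\Delta)^r\lambda_\tau(w)\neq0$. By Lemma \ref{detectLem}(1), $b$ is nonzero in $B=B(R)$.

Let $G$ be the subgroup of $1+B_+$ generated by the $m$ elements $1+x_i$ and $1+z_j$. It is finite, it has exponent $p$ by Power Lemma \ref{powerLem}(1), and by Lemma \ref{detectLem}(2), its class is at least $Dr+k\geq D(m-2p^2)$.\qed

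\subsection{Proof of Theorem \ref{linTheo}}

Let $n:=2$ and $r:=m-1$. Let $R$ be the coordinate ring of generic elements $x_0,\ldots,x_r,y_1,\ldots,y_r$ of $\g$, and let $C$ and $B=B(R\otimes C)$ be as in Subsection \ref{subsecExt}. Set
\[\eta_i:=\xi\varepsilon_i\,y_i\quad(1\leq i\leq r),\qquad d_i:=\alpha_i\,\partial/\partial\xi\quad(0\leq i\leq r-1),\qquad\eta_0:=0,\qquad d_r:=0.\]
We identify $b\in B$ with the operator $L_b$, so that $[d_i,b]=d_i(b)$ and $[d_i,d_j]=0$. By Extension Lemma \ref{extLem}, the $m$ operators
\[g_i:=(1+x_i+\eta_i)\circ(1+d_i)\qquad(0\leq i\leq r)\]
generate a finite group of exponent dividing $p$. Grade operators on $B$ by the amount by which they raise degrees. Then $g_i$ equals $1+Z_i$ plus a term of degree $2$, where
\[Z_i:=x_i+\eta_i+d_i.\]
By Lemma \ref{detectLem}(2), it suffices to show that the Lie commutator
\[b:=\bigl[Z_1,Z_0^{(p-2)},Z_2,Z_1^{(p-2)},\ldots,Z_r,Z_{r-1}^{(p-2)},Z_r^{(p-3)}\bigr]\in B\]
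is nonzero, since its length is $(p-1)r+p-3=(p-1)m-2$.

Denote by $\mathsf{S}_i$ the single entry $Z_i$ of this commutator, and by $\mathsf{T}_i$ the block of repeated entries $Z_i$. They occur in the order
\[\mathsf{S}_1,\mathsf{T}_0,\mathsf{S}_2,\mathsf{T}_1,\ldots,\mathsf{S}_r,\mathsf{T}_{r-1},\mathsf{T}_r.\]
We expand $b$ in $M\otimes R\otimes C$ by choosing one of the letters $x_i,\eta_i,d_i$ from each entry, and we keep the terms of degree $p-3$ in every $x_i$ and degree $1$ in every $y_i$. In such a term, each of $\eta_1,\ldots,\eta_r$ is chosen exactly once, and therefore so is each of $d_0,\ldots,d_{r-1}$.

We claim that in a nonzero term, $\eta_i$ is chosen from $\mathsf{S}_i$ for every $i$. The block $\mathsf{T}_0$ contributes only letters $x_0$ and one letter $d_0$. If $\mathsf{S}_1$ contributed $x_1$ or $d_1$, the term would vanish, because all $d_j$ commute with each other and with all $x_l$. This proves the claim for $i=1$. Suppose that it holds up to some $i<r$. Then $\mathsf{T}_{i-1}$ contributes $d_{i-1}$, the block $\mathsf{T}_i$ contributes $d_i$, and neither contributes a letter $\eta$. After $d_{i-1}$ has been applied, the partial commutator does not involve $\xi$. It is therefore killed by $d_i$ unless $\xi$ has been reintroduced in between. The only entry which can do this is $\mathsf{S}_{i+1}$, and the claim follows.

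It remains to choose the position of $d_i$ within $\mathsf{T}_i$, for $0\leq i\leq r-1$. All $p-2$ choices give the same result, as $d_i$ commutes with $\ad x_i$. So the component of $b$ under consideration is
\[\pm(p-2)^r\,\zeta\cdot\bigl[y_1,x_0^{(p-3)},y_2,x_1^{(p-3)},\ldots,y_r,x_{r-1}^{(p-3)},x_r^{(p-3)}\bigr],\qquad\zeta:=\prod_{i=1}^r\alpha_{i-1}\varepsilon_i\neq0.\]
Take the coefficient of the basis monomial $\zeta$ of $C$, and apply the form $\ell'$ of Lemma \ref{laplaceLem} to each of $x_0,\ldots,x_r$. This leaves $\pm(p-2)^r\kappa^{m}[y_1,\ldots,y_r]$. By Example \ref{visibleEx}, some form $\lambda_\tau$ is nonzero on this element. All of these operations commute with $\sigma$, so their composition is a $\sigma$-invariant linear form on $M\otimes R\otimes C$ which is nonzero on $b$. By Lemma \ref{detectLem}(1), $b\neq0$ in $B$.\qed

\section{Concluding remarks}\label{secConcl}

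\subsection{A remark on trace identities and the Verlinde category}\label{subsecRemark}

In $B(R)$, a matrix satisfies the Cayley--Hamilton equation of degree $n$, and the traces of its symmetric powers of degrees $p-n+1,\ldots,p-1$ vanish. This combination of a skew-symmetric and a symmetric trace identity is the one behind Razmyslov's $\gamma$-classical varieties, with $\gamma=n$, and behind his nonsolvable Engel Lie algebras; see \cite{Raz94}. Power Lemma \ref{powerLem} should therefore be regarded as a version of his results, with a direct proof.

Passing to fixed points modulo norms is also closely related to the construction of the Verlinde category $\mathrm{Ver}_p$ as the semisimplification of the category of $\F\langle\sigma\rangle$-modules, see \cite{Ost}. In that language, a Lie polynomial is visible if and only if it defines a non-negligible morphism $\g^{\otimes k}\to\g$. None of this theory is needed for our proofs.

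\subsection{Outlook}

The two theorems suggest the following questions.

\begin{question}
Is $c(m,5)=4m+O(1)$?
\end{question}

\begin{question}
Is $\rho(p)=O(p^2)$?
\end{question}

We do not expect the coefficient in Theorem \ref{quadTheo} to be exact. For $p=5$ it equals $2$, and the extension from Subsection \ref{subsecExt} raises it to $4$. It would be interesting to know how much can be gained by using anticommuting variables together with larger matrices.

\end{document}
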